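\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mw}{\overline{w}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\band}{\mathsf{band}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}

\title{A Uniform Ratio for Hadwiger's Covering Theorem\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every convex body $K\subset\R^3$ there are vectors
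$v_1,\dots,v_8$ with
\[
   K\subseteq\bigcup_{i=1}^{8}(\lambda K+v_i),
   \qquad \lambda=1-10^{-10}.
\]
Aiger, Har-Peled and \v{Z}u\v{z}i\'c recently established such a covering
with an unspecified ratio depending on $K$. An explicit ratio valid for all
bodies is what Zong's quantitative program asks for. We also prove that seven
smaller copies cover every polytope with at most twelve vertices that is not a
parallelepiped. Whether seven suffice for all bodies other than parallelepipeds
remains open.
\end{abstract}

\section{Introduction}

For a convex body $K\subset\R^d$ and an integer $m\ge1$, let $\gamma_m(K)$ be
the least $\lambda>0$ such that $m$ translates of $\lambda K$ cover $K$. The
\emph{covering number} $c(K)$ is the least $m$ with $\gamma_m(K)<1$. Both
quantities are affine invariants. The conjecture of Hadwiger~\cite{Had57} and
of Gohberg and Markus~\cite{GM60} says that $c(K)\le2^d$, and that only
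parallelepipeds attain this value. By a theorem of Boltyanski~\cite{Bol60},
$c(K)$ is also the least number of directions that illuminate $\partial K$,
where a direction illuminates $x\in\partial K$ if the ray from $x$ in that
direction enters the interior of $K$.

\paragraph{Background.}
In the plane the picture is complete. Levi~\cite{Lev55} proved the conjecture,
including its equality case, and Lassak~\cite{Las86} proved the sharp bound
$\gamma_4(K)\le\sqrt2/2$. In general dimension, Gorodzha~\cite{Gor26} recently
proved the fractional version of the conjecture and the bound
$c(K)\le(2+o(1))^d$.

In three dimensions, Papadoperakis~\cite{Pap99} showed that $c(K)\le16$ and
Prymak~\cite{Pry23} that $c(K)\le14$. Aiger, Har-Peled and
\v{Z}u\v{z}i\'c~\cite{AHZ26} then obtained the conjectured bound $c(K)\le8$.
They use two opposite directions for everything outside a shadow boundary, and
six more for the shadow boundary itself. Their theorem leaves two questions.

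The first concerns the ratio. Zong~\cite{Zon10} proposed to find an explicit
constant below $1$ that bounds $\gamma_8(K)$ for all $K\subset\R^3$. He proved
$\gamma_8\le2/3$ for cones and $\gamma_8\le\sqrt{2/3}$ for $\ell_p$ balls, and he
showed that $\gamma_8$ is continuous. Together with compactness, \cite{AHZ26}
therefore implies that some such constant exists, but it gives no value. There
are two obstacles. The slack in the six arcs of~\cite{AHZ26} vanishes as $K$
approaches a cube. And the two opposite directions come with no margin at all,
since they may be almost parallel to a large facet.

The second question is the equality case, raised in~\cite[Section~4]{AHZ26}.
It is known that $c(K)\le7$ for a body other than a parallelepiped if $K$ is
close enough to a cube (Livshyts and Tikhomirov~\cite{LT20}), or if $K$ has
five pairwise antipodal points (Wu~\cite{Wu26}).

\paragraph{Our result.}
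We answer the first question, with what is to our knowledge the first explicit
constant.

\begin{theorem}[A uniform ratio in $\R^3$]\label{thm:main}
Every convex body $K\subset\R^3$ is covered by two translates of
$(1-10^{-10})K$ together with six translates of $0.999K$. In particular,
\[
   \gamma_8(K)\le 1-10^{-10}.
\]
\end{theorem}

For the second question we have only a partial answer.

\begin{theorem}[Seven copies]\label{thm:seven}
Let $P\subset\R^3$ be a three-dimensional convex polytope that is not a
parallelepiped. Then $c(P)\le7$ in each of the following cases:
\begin{enumerate}
\item[(i)] $P$ has at most twelve vertices;
\item[(ii)] each edge of $P$ is at least $6/11$ times as long as the longest
chord of $P$ parallel to it.
\end{enumerate}
\end{theorem}

The number seven is best possible in both cases, as the convex hull of seven
vertices of a cube shows.

\paragraph{Proof overview.}
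We keep the $2+6$ scheme of~\cite{AHZ26} and its formula for the average length
of a shadow boundary. Since the ratio is uniform, it is enough to treat a
polytope $P$.

We put $P$ in the minimal mean width position of Giannopoulos and
Milman~\cite{GM00}, scaled to have mean width $3$. Shadow boundaries then have
average length $12$. In this position every set of mean width $w$ fits in a
translate of $wP$ (Lemma~\ref{lem:contain}). An arc of length $2$ has mean
width at most $1$, and less if it bends. A closed curve has to bend, and we
deduce that every closed curve of length $12$ splits into six arcs of mean
width at most $0.985$ (Lemma~\ref{lem:six}). This removes the first obstacle,
even for the cube.

For the second obstacle, we show that two copies shifted along $\pm\xi$ miss
only points close to a \emph{band}, made of the boundary points with a normal
almost orthogonal to $\xi$ (Lemma~\ref{lem:poles}). The band can reach far from
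the shadow boundary. However, a fixed connected patch of $\partial P$ is
unlikely to meet the band without meeting the shadow boundary
(Lemma~\ref{lem:patch}). So a few short detours turn the shadow boundary into a
closed curve that passes near the whole band (Lemma~\ref{lem:curve}).

The proof of Theorem~\ref{thm:main} does not use the bound $c(K)\le8$, and so
reproves it. It needs neither John's decomposition nor the theorem of Ewald,
Larman and Rogers. Theorem~\ref{thm:seven} does use the short shadow boundary
of~\cite{AHZ26}, to which we apply the classical rotation number argument for
circle maps.

\paragraph{AI Disclosure.}
This paper was written by an AI system. Its proofs have not been formally
verified.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the known results we use.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:seven} proves Theorem~\ref{thm:seven}.
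Section~\ref{sec:concl} describes what remains open.
Appendix~\ref{sec:app} contains short proofs of two classical lemmas.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $B(r)$ for the closed ball of
radius $r$ about the origin. The symbols $\E_u$ and $\E_\xi$ denote expectation
over a uniformly random point of the unit sphere $S^2$. A \emph{polytope} is
always convex and three-dimensional.

\begin{definition}
The \emph{support function} of a nonempty compact set $C\subset\R^3$ is
$h_C(u)=\max_{c\in C}\ip{c}{u}$. Its \emph{mean width} is
$\mw(C)=\E_u[h_C(u)+h_C(-u)]=2\,\E_u[h_C(u)]$.
\end{definition}

Mean width is monotone, translation invariant and additive under Minkowski
sums. We have $\mw(B(r))=2r$. Since $\E_u|\ip{a}{u}|=|a|/2$, a segment of
length $\ell$ has mean width $\ell/2$.

Let $P$ be a polytope. A \emph{normal} at $x\in\partial P$ is a nonzero vector
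$n$ with $\ip{n}{x}=h_P(n)$. The normals at $x$ are the nonzero nonnegative
combinations of the outer unit normals of the facets containing $x$. For almost
every $u\in S^2$ exactly one point of $P$ has $u$ as a normal. We call this
point $x(u)$.

\begin{definition}
Let $\xi\in S^2$ and $0\le\delta<1$. The \emph{band} of $P$ is
\[
  \band_\delta(\xi)=\{x\in\partial P :
  |\ip{n}{\xi}|\le\delta\text{ for some unit normal $n$ at $x$}\}.
\]
The \emph{shadow boundary} is $\sh(\xi)=\band_0(\xi)$.
\end{definition}

\begin{lemma}[{\cite[Observation~3.9 and Lemma~3.10]{AHZ26}}]\label{lem:crofton}
If $\xi$ is parallel to no facet of $P$, then $\sh(\xi)$ is a cycle of edges of
$P$. Its Euclidean length satisfies $\E_\xi[\len\sh(\xi)]=4\,\mw(P)$.
\end{lemma}

\begin{definition}
A polytope $P$ is \emph{normalized} if
\begin{equation}\label{eq:normal}
   \E_u[x(u)]=0
   \qquad\text{and}\qquad
   \E_u[x(u)\,u^\top]=\tfrac12 I_3 .
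\end{equation}
\end{definition}

Taking the trace in~\eqref{eq:normal} gives $\E_u[h_P(u)]=3/2$. Hence a
normalized polytope has mean width $3$. It also contains the origin, which is
an average of points of $P$.

\begin{lemma}[Minimal mean width position~\cite{GM00}]\label{lem:position}
Every polytope has a normalized affine image.
\end{lemma}

\begin{lemma}[Average chord length~\cite{Luk66}]\label{lem:chord}
Let $\gamma:\R\to\R^3$ be a closed polygonal curve of length $L$, parameterized
periodically by arc length. Then for $0\le s\le L$,
\[
   \frac1L\int_0^L|\gamma(t+s)-\gamma(t)|\,dt
   \le\frac{L}{\pi}\sin\frac{\pi s}{L}.
\]
\end{lemma}

Our curves may intersect or retrace themselves.
Lemmas~\ref{lem:position} and~\ref{lem:chord} are proved in
Appendix~\ref{sec:app}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In Subsections~\ref{sec:contain}--\ref{sec:curve}, $P$ is a normalized
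polytope.

\subsection{Covering a set of small mean width}\label{sec:contain}

The identities~\eqref{eq:normal} let us write the points of a translate of any
set as explicit weighted averages of points of $P$.

\begin{lemma}[Containment]\label{lem:contain}
For every nonempty compact set $C\subset\R^3$ we have
\[
   C+v\subseteq\mw(C)\,P,
   \qquad\text{where}\quad v=2\,\E_u[h_C(-u)\,x(u)].
\]
Moreover, $B(1/2)\subseteq P\subseteq B(6)$.
\end{lemma}

\begin{proof}
For $c\in C$ consider the weight
\[
   \omega_c(u)=2\bigl(h_C(-u)+\ip{c}{u}\bigr).
\]
It is nonnegative, because $h_C(-u)\ge-\ip{c}{u}$. Its mean is $\mw(C)$,
whatever $c$ is. By convexity, $\E_u[\omega_c(u)x(u)]\in\mw(C)P$. On the other
hand, \eqref{eq:normal} gives
\[
   \E_u[\omega_c(u)x(u)]=v+2\,\E_u[x(u)u^\top]\,c=v+c .
\]
This proves the first claim. For $C=B(1/2)$ we have $\mw(C)=1$ and
$v=\E_u[x(u)]=0$, so $B(1/2)\subseteq P$. Finally, if $y\in P$ then
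$[0,y]\subseteq P$, so $|y|/2\le\mw(P)=3$.
\end{proof}

\subsection{Cutting a closed curve into six arcs}

We first bound the mean width of a polygonal arc $A$ of length $\ell$ whose
endpoints are at distance $\kappa$. Close the arc with a segment. The width of
$A$ in direction $u$ is at most half the total variation of $\ip{\cdot}{u}$
along the resulting closed curve, and the mean of that variation is
$(\ell+\kappa)/2$. Hence
\begin{equation}\label{eq:arc}
   \mw(A)\le\frac{\ell+\kappa}{4}.
\end{equation}

\begin{lemma}[Six arcs with a margin]\label{lem:six}
Every closed polygonal curve of length $L>0$ can be cut into six consecutive
arcs, each of mean width at most $0.985\cdot L/12$.
\end{lemma}

\begin{proof}
Scale so that $L=12$, and let $\gamma$ be the periodic arc length
parameterization. For an interval $J=[a,a']$ put
\[
   D(J)=(a'-a)-|\gamma(a')-\gamma(a)|\ge0 .
\]
By the triangle inequality, $J\subseteq J'$ implies $D(J)\le D(J')$.

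Set $b=1.97$ and $G=0.18$, so that $6b+G=12$. For $t\in\R$ and $j=0,\dots,5$
let
\[
   J_j(t)=[\,t+jb+G,\ t+(j+1)b\,],
\]
an interval of length $1.79$. By Lemma~\ref{lem:chord}, the average of
$D(J_j(t))$ over $t\in[0,12]$ is at least
\[
   1.79-\frac{12}{\pi}\sin\frac{1.79\,\pi}{12}=0.0647\ldots>0.06 .
\]
So we can fix $t$ with $\sum_{j}D(J_j(t))\ge0.36=2G$. Choose numbers $g_j$ with
$0\le g_j\le D(J_j(t))/2$ and $\sum_j g_j=G$, and put
\[
   t_j=t+jb+\sum_{i<j}g_i\qquad(j=0,\dots,6).
\]
Then $t_6=t_0+12$, so the arcs $\gamma([t_j,t_{j+1}])$ cover the curve. The
interval $[t_j,t_{j+1}]$ has length $b+g_j$ and contains $J_j(t)$, so
$D([t_j,t_{j+1}])\ge2g_j$. By~\eqref{eq:arc}, the corresponding arc has mean
width at most
\[
   \frac{2(b+g_j)-2g_j}{4}=\frac b2=0.985 . \qedhere
\]
\end{proof}

\subsection{What two copies leave uncovered}

\begin{lemma}[The two polar copies]\label{lem:poles}
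Let $\xi\in S^2$, and let $\eps,\tau>0$ satisfy $\eps+2\tau<1$ and
$\delta=6\eps/\tau<1$. If $y\in P$ lies in neither of the sets
$(1-\eps)P\pm\tau\xi$, then
\[
   y=g\,x+t\,\xi
   \qquad\text{with}\quad
   x\in\band_\delta(\xi),\quad 1-\eps-2\tau\le g\le1,\quad |t|\le\tau .
\]
\end{lemma}

\begin{proof}
Write $P=\{z:\ip{a_i}{z}\le1\text{ for all }i\}$, with one vector $a_i$ for each
facet. As $B(1/2)\subseteq P$, we have $|a_i|\le2$. The function
\[
   \varphi(s)=\max_i\ip{a_i}{y+s\xi}
\]
is convex and $2$-Lipschitz. By hypothesis, $\varphi(0)\le1$ and
$\varphi(\pm\tau)>1-\eps$. Let $s_0$ minimize $\varphi$ on $[-\tau,\tau]$, and
put $g=\varphi(s_0)$. Then $g\le1$. Since $s_0$ is within $\tau$ of an
endpoint, also $g\ge1-\eps-2\tau>0$. The point $x=(y+s_0\xi)/g$ lies on
$\partial P$, and $y=gx-s_0\xi$.

We claim that $\varphi$ has a subgradient at $s_0$ of absolute value at most
$\eps/\tau$. If $|s_0|<\tau$, then $0$ is a subgradient. If $s_0=\tau$, the left
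derivative at $s_0$ is at most $0$ by minimality. By convexity it is at least
$(\varphi(\tau)-\varphi(0))/\tau\ge-\eps/\tau$. The case $s_0=-\tau$ is
symmetric.

This subgradient equals $\ip{n}{\xi}$ for some convex combination $n$ of the
vectors $a_i$ with $\ip{a_i}{x}=1$. Then $\ip{n}{x}=1=h_P(n)$. So $n$ is a
normal at $x$, and $|n|\ge1/|x|\ge1/6$. The unit normal $n/|n|$ shows that
$x\in\band_\delta(\xi)$.
\end{proof}

\subsection{A short curve near the whole band}\label{sec:curve}

The next estimate depends neither on the size of the patch nor on the number of
facets it meets.

\begin{lemma}[One patch]\label{lem:patch}
Let $U\subseteq\partial P$ be nonempty, compact and connected, and let
$0<\delta<1$. For a uniformly random $\xi\in S^2$, the probability that $U$
meets $\band_\delta(\xi)$ but not $\sh(\xi)$ is at most $\delta$.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_k$ be the outer unit normals of the facets that meet $U$, and
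put $m(\xi)=\min_i\ip{n_i}{\xi}$.

At a point of $\partial P\setminus\sh(\xi)$, the number $\ip{n}{\xi}$ has the
same sign for all normals $n$, since these form a convex set and none is
orthogonal to $\xi$. This sign is locally constant. So if $U$ misses
$\sh(\xi)$, then $m(\xi)>0$ or $m(-\xi)>0$.

Suppose that $m(\xi)>0$. A unit normal at a point of $U$ has the form
$n=\sum_i\alpha_in_i$ with $\alpha_i\ge0$, and necessarily $\sum_i\alpha_i\ge1$.
Hence $\ip{n}{\xi}\ge m(\xi)$. If $U$ meets the band, it follows that
$m(\xi)\le\delta$. By symmetry, it now suffices to show that the set
$\{\xi\in S^2:0<m(\xi)\le\delta\}$ has area at most $2\pi\delta$.

For $0<\beta<\pi/2$ the set $\{m\ge\sin\beta\}$ is an intersection of caps of
angular radius $\pi/2-\beta$. It is therefore spherically convex and contained
in one such cap. Perimeter is monotone for convex subsets of a hemisphere, so
its boundary has length at most $2\pi\cos\beta$. The function $\arcsin m$ has
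gradient of norm $1$ almost everywhere on $\{m>0\}$. By the coarea formula, the
area in question is at most
\[
   \int_0^{\arcsin\delta}2\pi\cos\beta\,d\beta=2\pi\delta . \qedhere
\]
\end{proof}

\begin{lemma}[Small patches]\label{lem:net}
The surface $\partial P$ is a union of at most $1.4\cdot10^7$ compact connected
sets of diameter at most $0.003$.
\end{lemma}

\begin{proof}
The widths of $P$ along the axes of a random orthonormal frame have expected
sum $3\,\mw(P)=9$. So $P$ lies in a rectangular box whose three side lengths
add up to at most $9$. Divide the $i$th side into $k_i$ equal parts of length at
most $0.002$, where $k_1+k_2+k_3\le4503$. This divides the surface of the box
into
\[
   2(k_1k_2+k_2k_3+k_3k_1)\le\tfrac23\cdot4503^2<1.4\cdot10^7
\]
closed rectangles of diameter less than $0.003$.

The nearest point map onto $P$ is $1$-Lipschitz and sends the surface of the
box into $\partial P$. Its image is all of $\partial P$, because the ray from a
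point of $\partial P$ along a normal meets the surface of the box. The images
of the rectangles are the required sets.
\end{proof}

\begin{lemma}[Detours]\label{lem:curve}
For every $0<\delta<1$ there are $\xi\in S^2$ and a closed polygonal curve
$\Gamma$ of length at most $12+84000\,\delta$ such that
$\band_\delta(\xi)\subseteq\Gamma+B(0.003)$.
\end{lemma}

\begin{proof}
Put $d=0.003$, and call the sets from Lemma~\ref{lem:net} \emph{patches}. Let
$M(\xi)$ be the number of patches that meet $\band_\delta(\xi)$ but not
$\sh(\xi)$. By Lemmas~\ref{lem:crofton} and~\ref{lem:patch},
\[
   \E_\xi\bigl[\len\sh(\xi)+2d\,M(\xi)\bigr]
   \le12+2d\cdot1.4\cdot10^7\,\delta=12+84000\,\delta .
\]
Fix $\xi$, parallel to no facet, for which the quantity in brackets is at most
this bound.

The band is connected. Indeed, it is the union of the faces
$F(n)=\{x\in P:\ip{n}{x}=h_P(n)\}$ over the connected belt
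$\{n\in S^2:|\ip{n}{\xi}|\le\delta\}$, and in particular it is closed. If it
were split into two nonempty disjoint closed sets, each $F(n)$ would lie in one
of them. By compactness, this would split the belt into two nonempty disjoint
closed sets.

Start with the closed curve $\sh(\xi)$. Among the patches that meet the band,
call a patch \emph{touched} if the current curve meets it. Some patch is
touched, and exactly $M(\xi)$ are not. Suppose that an untouched patch remains.
Since the band is connected and the patches are closed, a touched patch $U$ and
an untouched patch $U'$ have a common point $z$. Insert into the curve a
straight detour from one of its points in $U$ to $z$ and back. This adds at
most $2d$ to the length and makes $U'$ touched.

After at most $M(\xi)$ steps, every patch that meets the band is touched. The
resulting curve $\Gamma$ has length at most $\len\sh(\xi)+2dM(\xi)$, and it
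passes within distance $d$ of each point of the band.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $K=P$ be a polytope. The statement is affine invariant, so by
Lemma~\ref{lem:position} we may assume that $P$ is normalized. Set
\[
   \eps=10^{-10},\qquad \tau=0.002,\qquad \delta=6\eps/\tau=3\cdot10^{-7}.
\]
Lemma~\ref{lem:curve} gives a direction $\xi$ and a closed curve $\Gamma$ of
length at most $12.0252$. Cut $\Gamma$ into arcs $A_1,\dots,A_6$ by
Lemma~\ref{lem:six}, and put $C_j=A_j+B(0.003)$. These six sets cover
$\band_\delta(\xi)$, and
\[
   \mw(C_j)\le0.985\cdot\frac{12.0252}{12}+0.006<0.994 .
\]
By Lemma~\ref{lem:contain}, there are vectors $v_j$ with
$C_j+v_j\subseteq0.994\,P$.

Let $y\in P$ lie outside the two copies $(1-\eps)P\pm\tau\xi$. By
Lemma~\ref{lem:poles}, we can write $y=gx+t\xi$ with $x\in\band_\delta(\xi)$,
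$0.995\le g\le1$ and $|t|\le0.002$. Choose $j$ with $x\in C_j$. We have $x\in P$,
and $t\xi\in0.004\,P$ because $B(1/2)\subseteq P$. Therefore
\begin{align*}
   y+0.995\,v_j&=0.995\,(x+v_j)+(g-0.995)\,x+t\xi\\
   &\in(0.995\cdot0.994+0.005+0.004)\,P\ \subseteq\ 0.999\,P .
\end{align*}
Thus $P$ is covered by the two sets $(1-\eps)P\pm\tau\xi$ and the six sets
$0.999\,P-0.995\,v_j$.

Now let $K$ be any convex body, and take polytopes $P_k\to K$ in the Hausdorff
metric. We have shown that $P_k\subseteq\bigcup_{i=1}^8(\lambda_iP_k+w_{i,k})$,
where two of the ratios $\lambda_i$ are $1-10^{-10}$ and six are $0.999$. If a
copy misses $P_k$, replace its translation vector by $0$. The vectors are then
bounded, and along a subsequence $w_{i,k}\to w_i$ for each $i$. Every $y\in K$
is a limit of points $y_k\in P_k$. For some $i$ we have
$y_k\in\lambda_iP_k+w_{i,k}$ infinitely often, and then $y\in\lambda_iK+w_i$.

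Finally, $0.999K$ lies in a translate of $(1-10^{-10})K$, which gives the bound
on $\gamma_8(K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:seven}}\label{sec:seven}

In this section lengths are measured in the norm whose unit ball is
$\Delta=\frac12(P-P)$. In this norm, a longest chord of $P$ in any direction has
length $2$. We use the following results of Aiger, Har-Peled and
\v{Z}u\v{z}i\'c, stated here for polytopes.

\begin{theorem}[{\cite[Lemma~3.1, Observation~3.2, Theorems~3.6 and~3.11]{AHZ26}}]
\label{thm:ahz}
Let $P$ be a polytope that is not a parallelepiped.
\begin{enumerate}
\item[(a)] An arc in $\partial P$ of $\Delta$-length less than $2$ is illuminated
by one direction.
\item[(b)] There is a direction $\xi$, parallel to no facet, such that
$\sh(\xi)$ has $\Delta$-length less than $12$.
\item[(c)] Each point of $\partial P\setminus\sh(\xi)$ is illuminated by $\xi$ or
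by $-\xi$.
\end{enumerate}
\end{theorem}

By convexity, directions that illuminate all the vertices of $P$ illuminate all
of $\partial P$. So only vertices need to be considered.

\begin{lemma}[Short cycles need only five directions]\label{lem:rotation}
Let $\xi$ be as in Theorem~\ref{thm:ahz}(b), and let $n$ be the number of
vertices on $\sh(\xi)$. These vertices can be illuminated by six directions,
and by five if $n\le10$.
\end{lemma}

\begin{proof}
List the vertices in cyclic order as $x_i$, $i\in\Z$, with $x_{i+n}=x_i$. Let
$T(i)$ be the least $j>i$ such that no single direction illuminates all of
$x_i,\dots,x_j$. It exists, because the cycle contains two vertices with
opposite normals. We have $T(i+n)=T(i)+n$, and one direction illuminates
$x_i,\dots,x_{T(i)-1}$. Hence $k$ directions suffice for all $n$ vertices as
soon as $T^k(i)\ge i+n$ for some $i$.

By Theorem~\ref{thm:ahz}(a), the path from $x_i$ to $x_{T(i)}$ has
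$\Delta$-length at least $2$. Six consecutive paths of this kind are longer
than the whole cycle, so
\begin{equation}\label{eq:six}
   T^6(i)>i+n\qquad\text{for all }i .
\end{equation}
Thus six directions suffice. If five do not, then
\begin{equation}\label{eq:five}
   T^5(i)<i+n\qquad\text{for all }i .
\end{equation}
The map that $T$ induces on $\Z/n\Z$ has a periodic point. That is,
$T^q(i)=i+pn$ for some $i$ and some integers $p\ge1$ and $1\le q\le n$.
Applying each of \eqref{eq:five} and~\eqref{eq:six} $q$ times gives
\[
   i+5pn=T^{5q}(i)<i+qn<T^{6q}(i)=i+6pn .
\]
So $5p<q<6p$. This forces $p\ge2$, and hence $n\ge q\ge11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Take $\xi$ and $n$ as in Lemma~\ref{lem:rotation}. If $n\le10$, five directions
illuminate the vertices on $\sh(\xi)$, and $\pm\xi$ illuminate the others. So
$c(P)\le7$.

Suppose that $n\ge11$. In case~(i), at most one vertex lies off $\sh(\xi)$. One
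direction for that vertex and six for the cycle give $c(P)\le7$. In case~(ii),
every edge has $\Delta$-length at least $12/11$. The cycle would then have
$\Delta$-length at least $12$, contrary to the choice of $\xi$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The constant in Theorem~\ref{thm:main} is surely far from the truth, and we have
not optimized it. The only slack in the proof is the $1.5\%$ gained in
Lemma~\ref{lem:six}. It pays for the size of the patches, the length of the
detours and the shift $\tau$, and $\eps$ is proportional to the product of these
three quantities. Lemma~\ref{lem:six} applies to every closed curve, and a round
circle shows that its constant cannot go below $(1+3/\pi)/2=0.977\ldots$. A
substantial improvement should use the fact that the curve lies on
$\partial P$. Determining $\max_K\gamma_8(K)$, as Lassak did for $\gamma_4$ in
the plane, remains open.

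We have not settled the equality case of Hadwiger's conjecture in $\R^3$.
Section~\ref{sec:seven} isolates the obstacle for polytopes. A shadow boundary of
$\Delta$-length less than $12$ forces the map $T$ to have rotation number $p/q$
greater than $1/6$, whereas five directions are guaranteed only when it is at
least $1/5$. We could not exclude the values in between. The first of them is
$2/11$, which accounts for the numbers in Theorem~\ref{thm:seven}. Note also
that $\gamma_7(K)$ tends to $1$ as $K$ tends to a cube. So no uniform ratio
exists for seven copies, and the passage from polytopes to general bodies used
above is not available there.

\appendix
\section{Deferred proofs}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:position}}

\begin{proof}
The polytope $P$ contains a ball of some radius $r>0$. For a matrix $A$ of
operator norm $\|A\|$, the image $AP$ then contains a segment of length
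$2r\|A\|$, so $\mw(AP)\ge r\|A\|$. Hence $\mw(AP)$ attains its minimum over the
matrices of determinant $1$. Replace $P$ by a minimizer.

If $\tr M=0$, then $\det e^{tM}=1$ for all $t$. The function $h_P$ is Lipschitz
and has gradient $x(u)$ at almost every $u$. We may therefore differentiate
under the expectation, and minimality gives
\[
   0=\frac{d}{dt}\Big|_{t=0}\E_u\bigl[h_P(e^{tM^\top}u)\bigr]
    =\E_u\ip{x(u)}{M^\top u}
    =\tr\bigl(M\,\E_u[x(u)u^\top]\bigr).
\]
As this holds for all traceless $M$, the matrix $\E_u[x(u)u^\top]$ is a multiple
of $I_3$. Its trace is $\mw(P)/2>0$, so a dilation makes it equal to
$\frac12I_3$. Translations do not change this matrix, because $\E_u[u]=0$.
Translating by $-\E_u[x(u)]$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chord}}

\begin{proof}
Expand $\gamma(t)=\sum_{k\in\Z}a_ke^{2\pi ikt/L}$ with $a_k\in\mathbb{C}^3$.
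Since $|\gamma'|=1$ almost everywhere, Parseval's identity gives
$\sum_kk^2|a_k|^2=(L/2\pi)^2$. Using $|\sin k\phi|\le|k|\,|\sin\phi|$, we obtain
\[
   \frac1L\int_0^L|\gamma(t+s)-\gamma(t)|^2\,dt
   =\sum_k4\sin^2\!\Big(\frac{\pi ks}{L}\Big)|a_k|^2
   \le\frac{L^2}{\pi^2}\sin^2\frac{\pi s}{L}.
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
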